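\documentclass{amsart}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\lcr}{lcr}

\begin{document}

\title{A Short Proof that Testing Gap $k$-planarity is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Urschel and Wellens proved that, for each $k\ge 1$, it is NP-complete to tell graphs of local crossing number at most $k$ from graphs of local crossing number at least $2k$. We give a short proof of this theorem by a direct reduction from one-in-three satisfiability. Arbitrary drawings are analyzed using only a greedy selection of paths and the fact that three internally disjoint arcs with the same ends cut the sphere into three regions. The proof gives more: for every fixed $K\ge1$, it is NP-hard to tell $1$-planar graphs from graphs that are not $K$-planar. It also shows that the local crossing number of an $n$-vertex graph is NP-hard to approximate within a factor of $n^{1/7-\epsilon}$.
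\end{abstract}

\maketitle

\section{Introduction}

When a graph cannot be drawn without crossings, one may still ask for a drawing in which no single edge is crossed often. A graph is $k$-planar if it has a drawing with at most $k$ crossings on each edge, and the least such $k$ is its local crossing number $\lcr(G)$. The $k$-planar graphs are among the most studied generalizations of planar graphs; see \cite{DLM} for a survey. Planarity can be tested in linear time \cite{HT}, but testing $1$-planarity is already NP-complete. This was proved by Grigoriev and Bodlaender \cite{GB} using $3$-partition and by Korzhik and Mohar \cite{KM} using planar $3$-colorability, and was extended to near-planar graphs by Cabello and Mohar \cite{CM}.

Urschel and Wellens \cite{UW} showed that hardness persists for every fixed $k$, even under the promise that the local crossing number is at most $k$ or at least $2k$. They reduce from $3$-partition, building walls out of many parallel edges to divide the sphere into bins. Most of their effort goes into recovering these bins from an arbitrary drawing. They discard copies of edges that interlace around a vertex, determine the cyclic order of the walls, confine the rest of the graph between the middle copies of consecutive walls, and bound the capacity of each bin. A second reduction then passes from multigraphs to graphs.

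More recently, Gima, Kobayashi and Okada \cite{GKO} gave two further reductions. One is a concise proof of hardness for $1$-planarity, based on bin packing and a lemma for redrawing walls without crossings. The other rules out every constant-factor approximation of the local crossing number. It relies on the hardness of approximating bandwidth, and its threshold $k$ is part of the input. Neither result gives the gap for a fixed $k\ge2$.

\subsection{Our Contributions}
We give a new proof that the following promise problem is NP-complete for every $k\ge1$.

\medskip
\begin{quote}
{\bf GAP $k$-PLANARITY}\\
{\bf Input:} A graph $G$ whose local crossing number is not strictly between $k$ and $2k$.\\
{\bf Output:} Whether $G$ is $k$-planar.
\end{quote}
\medskip

\noindent Our construction has only three walls, so there is no cyclic order to determine. The proof does not examine the order of the edges around a vertex, does not redraw a given drawing, and needs no tight count of capacities. Because nothing in it is tight, it gives an arbitrarily large gap at no extra cost: the graph we build is either $1$-planar or not $K$-planar, for any prescribed $K$. This settles the question, raised in \cite{UW}, of which constant gaps are hard for fixed $k$. Letting $K$ grow with the input gives hardness of approximation within $n^{1/7-\epsilon}$. To our knowledge, both strengthenings are new.

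Several ingredients come from earlier work. Cabello \cite{Cab}, in his reduction from multiway cut to crossing number, lets each vertex of a graph choose one of three regions of a small, heavy frame. Bundles of parallel paths of varying number and length are used to compare crossing parameters in \cite[Section 4]{UW}, and systematically by Chimani et al.\ \cite{Chi}. Finding a clean path by pigeonhole in each of a sequence of ever wider bundles is the first step in the redrawing argument of \cite{GKO}. What we add is a choice of widths and lengths that produces three kinds of edges and three walls, with each wall passable by exactly one kind of edge.

\section{Definitions}

Graphs are finite and simple. We draw them on the sphere $S^2=\mathbb{R}^2\cup\{\infty\}$, which is equivalent to drawing them in the plane. A \emph{drawing} represents the vertices by distinct points, and each edge by a simple arc that joins its ends and contains no other vertex. A \emph{crossing} is a common interior point of two distinct edges. As usual, there are finitely many crossings, and no three edges share one. Adjacent edges may cross, and two edges may cross more than once. A drawing is \emph{$k$-planar} if every edge contains at most $k$ crossings, and $\lcr(G)$ is the least $k$ for which $G$ has such a drawing. A promise problem is \emph{NP-complete} if it is NP-hard and agrees with a problem in NP on all inputs that satisfy the promise.

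We use one standard consequence of the Jordan curve theorem, the \emph{theta lemma} \cite[Lemma 64.1]{Mun}. If three simple arcs $P_0,P_1,P_2$ in $S^2$ have the same two ends and are otherwise pairwise disjoint, then the complement of their union has exactly three components $R_0,R_1,R_2$, where the boundary of $R_i$ is the union of the two arcs other than $P_i$.

\section{Testing Gap $k$-planarity is NP-complete}

We reduce from one-in-three 3SAT, which is NP-complete \cite{Sch} (see also \cite[Problem LO4]{GJ}). An instance $\Phi$ is a list of clauses with three literals each. It is \emph{solvable} if some truth assignment makes exactly one literal true in every clause.

Let $L$ consist of the literals $x,\bar x$ for all variables $x$ of $\Phi$, together with a symbol $z$ that stands for the constant ``false.'' Let $T$ be the following set of ordered triples $t=(t_0,t_1,t_2)\in L^3$: each clause of $\Phi$, in one fixed order, and, for each variable $x$, all six orderings of $x,\bar x,z$. Under an assignment that solves $\Phi$, every triple has exactly one true entry.

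We first define a graph $H$. It has two vertices $u$ and $v$, a vertex $t$ for each $t\in T$, and a vertex $[\lambda,i]$ for each $\lambda\in L$ and $i\in\{0,1,2\}$. We write $z_i=[z,i]$. For each $i\in\{0,1,2\}$, it has the following edges of \emph{color} $i$:
\begin{itemize}
\item two \emph{frame edges}, $uz_i$ and $z_iv$;
\item for each $t\in T$, a \emph{link} joining $t$ to $[t_i,i]$.
\end{itemize}
Given an integer $K\ge1$, put $m=|E(H)|$ and $q=Km^2$. The graph $G_{\Phi,K}$ is obtained from $H$ by replacing each edge $e$ with $q^{a(e)}$ paths between its ends, each having $m\,q^{b(e)}$ edges and its own new internal vertices, where
\[
\big(a(e),b(e)\big)=
\begin{cases}
(i+3,\;i) & \text{if $e$ is a frame edge of color $i$,}\\
(i,\;i+3) & \text{if $e$ is a link of color $i$.}
\end{cases}
\]
We call these paths the \emph{strands} of $e$. The graph $G_{\Phi,K}$ is simple. Since $a(e)+b(e)\le7$, it has at most $m^2q^7=K^7m^{16}$ edges, and it can be built in time polynomial in $K$ and the size of $\Phi$.

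\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1,
  dot/.style={circle,fill,inner sep=1.2pt},
  every node/.style={font=\small}]
\foreach \ang in {0,60,120,180,240,300} \fill[black!10] (\ang:2) circle (0.5);
\draw[dotted] (0:2)--(60:2)--(120:2)--(180:2)--(240:2)--(300:2)--cycle;
\draw[line width=1.5pt,red,->] (0,0)--(0:3.1) node[right,black]{to $v$};
\draw[line width=1.5pt,blue,->] (0,0)--(120:3.1) node[above,black]{to $v$};
\draw[line width=1.5pt,green!55!black,->] (0,0)--(240:3.1) node[below,black]{to $v$};
\draw[thick,red] (-1.75,-0.08)--(-2.3,0.12);
\draw[thick,blue] (-1.75,-0.08)--(-0.65,1.85);
\draw[thick,green!55!black] (-1.75,-0.08)--(-1.35,-1.6);
\node[dot,label=above right:$u$] at (0,0) {};
\node[dot,label=below right:$z_0$] at (0:2) {};
\node[dot,label=left:$z_1$] at (120:2) {};
\node[dot,label=below right:$z_2$] at (240:2) {};
\node[dot,label=right:$t$] at (-1.75,-0.08) {};
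\node[dot,label=left:{$[t_0,0]$}] at (-2.3,0.12) {};
\node[dot,label=above right:{$[t_1,1]$}] at (-0.65,1.85) {};
\node[dot,label=left:{$[t_2,2]$}] at (-1.35,-1.6) {};
\node at (155:3) {$R_0$};
\node at (300:3) {$R_1$};
\node at (60:3) {$R_2$};
\end{tikzpicture}
\caption{The drawing of $H$ in Lemma \ref{lem:yes}, showing the frame (bold) and the links of one triple $t$ whose true entry is $t_0$. All vertices other than $u$ and $v$ lie in the shaded discs.}
\label{fig:H}
\end{figure}

The idea is as follows. The strands of $e$ and $f$ can pass through one another when each family is long enough for the width of the other, that is, when
\begin{equation}\label{eq:cross}
a(f)\le b(e)\qquad\text{and}\qquad a(e)\le b(f).
\end{equation}
This holds for any two links and fails for any two frame edges. For a link and a frame edge, it holds exactly when their colors agree. The frame therefore cuts the sphere into three regions, and a link of color $i$ can neither enter nor leave the region $R_i$ opposite $z_i$ (Figure \ref{fig:H}). Each triple selects its true entry by the region in which it lies, and its links pass this choice on to the literals.

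\begin{theorem}\label{thm:main}
For every fixed $K\ge1$, it is NP-hard to distinguish graphs with $\lcr(G)\le1$ from graphs with $\lcr(G)>K$.
\end{theorem}

The theorem follows from the next two lemmas, one for each direction of the reduction.

\begin{lemma}\label{lem:yes}
If $\Phi$ is solvable, then $G_{\Phi,K}$ is $1$-planar.
\end{lemma}

\begin{proof}
Fix an assignment that solves $\Phi$. We begin by drawing $H$. Put $u$ at the origin, $z_0,z_1,z_2$ at the cube roots of unity, and $v$ at $\infty$. Draw the frame edges of color $i$ along the ray from $u$ through $z_i$. For each literal $\lambda$, put $[\lambda,i]$ near $-z_i$ if $\lambda$ is true, and near $z_i$ if $\lambda$ is false. Put each triple $t$ near $-z_j$, where $t_j$ is its true entry. Here ``near'' means within distance $1/4$. Choose these points in general position, and draw the links as straight segments.

Any two edges now cross at most once, and no two frame edges cross. A link of color $i$ either stays near the point $-z_i$, or stays near the segment from $-z_j$ to $z_i$ for some $j\ne i$, which is a side of the regular hexagon in Figure \ref{fig:H}. Both the point and the segment are at distance at least $\sqrt3/2$ from the rays of the other two colors, so the link misses those rays. Hence every two crossing edges satisfy \eqref{eq:cross}.

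Replace each edge $e$ by $q^{a(e)}$ curves that run closely alongside it, so that two curves cross once if their edges cross, and not at all otherwise. By \eqref{eq:cross}, the number of crossings on a curve of $e$ is
\[
\sum_{f\text{ crosses }e}q^{a(f)}\le m\,q^{b(e)}.
\]
We can therefore subdivide this curve into $m\,q^{b(e)}$ edges with at most one crossing each.
\end{proof}

\begin{lemma}\label{lem:no}
If $G_{\Phi,K}$ is $K$-planar, then $\Phi$ is solvable.
\end{lemma}

\begin{proof}
Fix a $K$-planar drawing. Go through the edges of $H$ in nondecreasing order of color. For each edge $e$, choose a strand $S_e$ that crosses no previously chosen strand $S_f$ with $b(f)<a(e)$. This is possible: there are fewer than $m$ such strands $S_f$, each with at most $m\,q^{a(e)-1}$ edges, so together they cross fewer than $Km^2q^{a(e)-1}=q^{a(e)}$ strands of $e$.

Suppose that $f$ precedes $e$. If both are frame edges, then $b(f)\le2<a(e)$. If one is a frame edge and the other is a link, and their colors differ, then $a(e)-b(f)$ is the color of $e$ minus the color of $f$, which is positive. In both cases, $S_e$ and $S_f$ do not cross.

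Each of the six chosen frame strands may cross itself, but it contains a simple arc between its ends. The two arcs of color $i$ form a simple arc $P_i$ from $u$ through $z_i$ to $v$, and $P_0,P_1,P_2$ meet only at $u$ and $v$. Let $R_0,R_1,R_2$ be the regions given by the theta lemma, and define
\[
\chi(\lambda,i)=
\begin{cases}
1 & \text{if $[\lambda,i]$ lies in $R_i$,}\\
0 & \text{otherwise.}
\end{cases}
\]

Let $t\in T$. The chosen strand from $t$ to $[t_i,i]$ has neither a crossing nor a vertex in common with the chosen frame strands of the other two colors. Thus it avoids the boundary of $R_i$, and so $\chi(t_i,i)=1$ if and only if $t$ lies in $R_i$. The vertex $t$ is on no frame strand, so it lies in exactly one of the three regions. Therefore
\begin{equation}\label{eq:one}
\chi(t_0,0)+\chi(t_1,1)+\chi(t_2,2)=1\qquad\text{for every }t\in T.
\end{equation}

Since $z_i$ lies on $P_i$, we have $\chi(z,i)=0$ for all $i$. Applying \eqref{eq:one} to the orderings of $x,\bar x,z$ gives
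\[
\chi(x,i)=1-\chi(\bar x,l)=\chi(x,j)\qquad\text{whenever }\{i,j,l\}=\{0,1,2\}.
\]
Hence $\chi(\lambda,i)$ does not depend on $i$, and it takes opposite values on $x$ and $\bar x$. In other words, $\chi$ is a truth assignment. By \eqref{eq:one}, applied to the clauses, it solves $\Phi$.
\end{proof}

This proves Theorem \ref{thm:main}, and we can deduce the theorem of Urschel and Wellens.

\begin{theorem}\label{thm:gap}
For every $k\ge1$, both gap $k$-planarity and the recognition of $k$-planar graphs are NP-complete.
\end{theorem}

\begin{proof}
Take $K=2k-1$. Then $\lcr(G_{\Phi,K})\le1\le k$ if $\Phi$ is solvable, and $\lcr(G_{\Phi,K})\ge2k$ otherwise, so both problems are NP-hard. For membership in NP, a certificate lists the at most $k$ crossings on each edge in order, with each crossing named on exactly two edges. The verifier replaces the crossings by vertices and tests the result for planarity \cite{HT}. Every $k$-planar drawing gives an accepted certificate. Conversely, an embedding of the resulting graph gives a drawing of the input whose crossings are the listed ones.
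\end{proof}

The multigraph version in \cite{UW} follows as well. Every graph is a multigraph, and the same certificate works when parallel edges are listed individually.

\section{Approximating the local crossing number}

Lemmas \ref{lem:yes} and \ref{lem:no} do not require $K$ to be constant, and this gives a polynomial gap.

\begin{corollary}\label{cor:approx}
For every fixed $\epsilon\in(0,1/7)$, it is NP-hard to distinguish $n$-vertex graphs with $\lcr(G)\le1$ from those with $\lcr(G)>n^{1/7-\epsilon}$. In particular, unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm approximates the local crossing number within a factor of $n^{1/7-\epsilon}$.
\end{corollary}

\begin{proof}
Fix a positive integer $r$ with $r/(7r+17)\ge1/7-\epsilon$, and take $K=m^r$. The reduction still runs in polynomial time. The graph $G_{\Phi,K}$ has no isolated vertices, so $n\le2K^7m^{16}\le m^{7r+17}$. Thus $K\ge n^{1/7-\epsilon}$, and the two lemmas give the claim.
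\end{proof}

\section{Concluding Remarks and Open Questions}

Three selectively passable walls suffice to make $k$-planarity hard to test, with any constant gap and even with a polynomial one. We have not tried to optimize the exponents, and our bundles create vertices of very large degree. This suggests two questions.

\medskip
\begin{enumerate}[{Question} 1:]
\item How far can the exponent $1/7$ in Corollary \ref{cor:approx} be increased?
\medskip
\item Does Theorem \ref{thm:main} hold for graphs whose maximum degree is bounded by a constant independent of $K$?
\end{enumerate}

{\small
\begin{thebibliography}{99}

\bibitem{Cab}
S.~Cabello.
Hardness of approximation for crossing number.
\emph{Discrete Comput. Geom.}, 49:348--358, 2013. arXiv:1204.0660.

\bibitem{CM}
S.~Cabello and B.~Mohar.
Adding one edge to planar graphs makes crossing number and 1-planarity hard.
\emph{SIAM J. Comput.}, 42:1803--1829, 2013.

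\bibitem{Chi}
M.~Chimani, T.~Donzelmann, N.~Kloster, M.~Koch, J.-J.~V\"ollering, and M.~H. Wagner.
Crossing numbers of beyond planar graphs re-revisited: a framework approach.
In \emph{Graph Drawing and Network Visualization (GD 2024)}, 2024. arXiv:2407.05057.

\bibitem{DLM}
W.~Didimo, G.~Liotta, and F.~Montecchiani.
A survey on graph drawing beyond planarity.
\emph{ACM Comput. Surv.}, 52(1), 2019.

\bibitem{GJ}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability: A Guide to the Theory of NP-Completeness}.
W.~H. Freeman, 1979.

\bibitem{GKO}
T.~Gima, Y.~Kobayashi, and Y.~Okada.
Structural parameterizations of $k$-planarity.
\emph{J. Graph Algorithms Appl.}, 30(1):273--294, 2026. arXiv:2506.10717.

\bibitem{GB}
A.~Grigoriev and H.~L. Bodlaender.
Algorithms for graphs embeddable with few crossings per edge.
\emph{Algorithmica}, 49:1--11, 2007.

\bibitem{HT}
J.~Hopcroft and R.~Tarjan.
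Efficient planarity testing.
\emph{J. ACM}, 21:549--568, 1974.

\bibitem{KM}
V.~P. Korzhik and B.~Mohar.
Minimal obstructions for 1-immersions and hardness of 1-planarity testing.
\emph{J. Graph Theory}, 72:30--71, 2013.

\bibitem{Mun}
J.~R. Munkres.
\emph{Topology}. Second edition, Prentice Hall, 2000.

\bibitem{Sch}
T.~J. Schaefer.
The complexity of satisfiability problems.
In \emph{Proc. 10th ACM Symposium on Theory of Computing}, pages 216--226, 1978.

\bibitem{UW}
J.~C. Urschel and J.~Wellens.
Testing gap $k$-planarity is NP-complete.
\emph{Inform. Process. Lett.}, 169:106083, 2021. arXiv:1907.02104.

\end{thebibliography}
}

\end{document}
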